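\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,a4wide}
\usepackage[round]{natbib}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remi}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\cvd}{\xrightarrow[n\to\infty]{\mathrm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title{Diagnostic checking in weak VARMA models by self-normalization:\\ a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Boubacar Ma\"{\i}nassara and Saussereau on the null distribution of their self-normalized portmanteau statistic for vector autoregressive moving-average (VARMA) models with uncorrelated but dependent errors. The statistic is an exact function of a single partial sum process. One Taylor expansion removes the estimated parameter from this process. The ordinary central limit theorem then gives its limit in an $L^2$ space, which is all that the statistic requires. The proof covers every dimension, under the original moment and mixing conditions. The original argument takes a long-run covariance matrix to be non singular. We use a weaker form of this condition, and we show by an example that the theorem is false if it is omitted.
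\end{abstract}

\section{Introduction}
A fitted VARMA model is usually validated by checking that its residuals are nearly uncorrelated. For many economic series this has to be done without assuming that the errors are independent. Let $(X_t)_{t\in\mathbb Z}$ be the stationary $\R^d$-valued solution of
\begin{equation}\label{VARMA}
A_{00}X_t-\sum_{i=1}^pA_{0i}X_{t-i}=B_{00}\epsilon_t-\sum_{i=1}^qB_{0i}\epsilon_{t-i},
\end{equation}
where $\epsilon$ is a weak white noise:
\begin{itemize}
\item[\bf (A0):] The $\epsilon_t$ are centered and uncorrelated, with a common non singular variance.
\end{itemize}

For independent errors, the classical tests are those of \citet{bp70} and \citet{lb} and, when $d>1$, that of \citet{H1980}. Their chi-squared approximation fails for dependent errors. The correct limit involves a long-run covariance matrix, whose estimation calls for a tuning parameter \citep{frz,yac}.

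Self-normalization \citep{kvb,lobato} avoids this estimation. Its use on residuals is delicate, since the estimation of the model can bring nuisance parameters back into the limit. \citet{kl2006} solved this problem with recursive estimators; see \citet{lee} for a full-sample alternative. For model \eqref{VARMA}, \citet{bms}, hereafter BMS, built a statistic $Q_m^{\textsc{sn}}$ from $m$ residual autocorrelations. Their main result (BMS, Theorem~2) is that it has the same pivotal limit as Lobato's statistic. The method has since been carried over to seasonal and fractional models \citep{bmi,bmes}.

The proof in BMS is written for $d=1$ and has five parts. It expands the estimator and the residual autocovariances, following \citet{fz98,fz00}. It establishes an invariance principle in the Skorokhod space, starting from that of \citet{herr}. It then treats an unobservable normalization matrix, compares it with the observable one, and studies its invertibility for fixed $n$.

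In this work, we shorten the argument by means of two observations.
\begin{enumerate}
\item By the likelihood equation, the vector of residual autocovariances is \emph{exactly} the end point of the partial sum process that defines the observable normalization matrix. Moreover, the summands of this process are insensitive, to first order, to the parameter. A single Taylor expansion thus handles the whole statistic. It also yields the rate of the estimator and the consistency of all the plug-in matrices.
\item The statistic depends on this process only through its end point and an integral of squares. Convergence in an $L^2$ space is therefore enough, and it follows from a variance bound and the ordinary central limit theorem. No functional central limit theorem is quoted, and no maximal inequality or tightness criterion is needed.
\end{enumerate}
The invertibility for fixed $n$ and the asymptotic normality of the estimator become unnecessary. We use no lemma of BMS.

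The devices themselves are classical. The insensitivity in the first point is the orthogonality of \citet{neyman}. \citet{ws} use the same principle for a portmanteau test with another normalization. Invariance principles in $L^2[0,1]$ were studied by \citet{ol} and \citet{os}, and limits of integral functionals by \citet{ck}. The truncation of lags comes from \citet{fz98} and also appears in BMS, and the separation of blocks by gaps goes back to Bernstein. Our contribution is to combine them into a short and complete proof.

Two points in the statements of BMS need correction. First, their proof uses the positive definiteness of a long-run covariance matrix $\Xi$ (BMS, Appendix A.2.2), which is not among their assumptions and does not follow from them. We prove a joint limit theorem without any such condition, and deduce the pivotal limit under a condition weaker than $\Xi>0$. Proposition~\ref{counter} shows that it cannot be dropped. Second, the unobservable matrix in their auxiliary Theorem~1 has to be centered differently. This does not affect $Q_m^{\textsc{sn}}$.

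Section~\ref{model} lists the assumptions. Section~\ref{result} contains the theorem and two examples. The proofs are in Appendix~\ref{proofs}.

\section{Parametrization and assumptions}\label{model}
The coefficients in \eqref{VARMA} are the values at $\vartheta_0$ of functions $A_i=A_i(\vartheta)$ and $B_i=B_i(\vartheta)$ defined on a compact set $\Theta\subset\R^{k_0}$. The linear innovation is $e_t=A_{00}^{-1}B_{00}\epsilon_t$, and its variance $\Sigma_{e0}$ is a nuisance parameter. Put $A_\vartheta(z)=A_0-\sum_{i=1}^pA_iz^i$, $B_\vartheta(z)=B_0-\sum_{i=1}^qB_iz^i$ and
\[
c_\vartheta(z)=A_0^{-1}B_0B_\vartheta^{-1}(z)A_\vartheta(z)=\sum_{i\ge0}c_i(\vartheta)z^i,\qquad c_0(\vartheta)=I_d.
\]
The mixing coefficient $\alpha_e(h)$ is the supremum of $|\mathbb P(F\cap F')-\mathbb P(F)\mathbb P(F')|$ over $F\in\sigma(e_u,u\le0)$ and $F'\in\sigma(e_u,u\ge h)$. We keep the numbering of the assumptions in BMS.
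\begin{itemize}
\item[\bf (A1):] The functions $A_i$ and $B_i$ are of class $C^3$.
\item[\bf (A2):] $A_\vartheta(z)$ and $B_\vartheta(z)$ are invertible for $|z|\le1$ and $\vartheta\in\Theta$.
\item[\bf (A3):] $c_\vartheta\ne c_{\vartheta_0}$ whenever $\vartheta\ne\vartheta_0$.
\item[\bf (A4):] $(e_t)$ is strictly stationary and ergodic.
\item[\bf (A5):] $\vartheta_0$ is an interior point of $\Theta$.
\item[\bf (A6):] The Jacobian at $\vartheta_0$ of the reduced-form coefficients $(A_0^{-1}A_i,\ A_0^{-1}B_jB_0^{-1}A_0)_{i,j\ge1}$ has rank $k_0$.
\item[\bf (A7):] For some $\nu>0$, $\E\|e_t\|^{4+2\nu}$ and $\sum_h\alpha_e(h)^{\nu/(2+\nu)}$ are finite.
\end{itemize}
In (A4), BMS also require a positive density near zero, which we shall not need. Define
\[
e_t(\vartheta)=\sum_{i\ge0}c_i(\vartheta)X_{t-i},\qquad
\tilde e_t(\vartheta)=\sum_{0\le i<t}c_i(\vartheta)X_{t-i}.
\]
Thus $e_t(\vartheta_0)=e_t$, and $\tilde e_t(\vartheta)$ is the residual computed recursively from zero initial values. It vanishes for $t\le0$. The quasi-maximum likelihood estimator $\hat\vartheta_n$ is obtained by minimizing
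\begin{equation}\label{qml}
\log\det\Sigma+\frac1n\sum_{t=1}^n\tilde e_t'(\vartheta)\Sigma^{-1}\tilde e_t(\vartheta)
\end{equation}
over $\vartheta\in\Theta$ and positive definite $\Sigma$. Like BMS, we start from the estimation theory of \citet{yac2}. We keep only two of its conclusions: under the above assumptions,
\begin{equation}\label{cons}
\hat\vartheta_n\to\vartheta_0\ \text{ a.s.,}\qquad\text{and}\qquad
J:=2\,\E\Big(\frac{\partial e_t'}{\partial\vartheta}\Sigma_{e0}^{-1}\frac{\partial e_t}{\partial\vartheta'}\Big)\ \text{ is non singular.}
\end{equation}
Derivatives written without an argument are taken at $\vartheta_0$.

BMS phrase (A3) for the pair formed by $c_\vartheta$ and the innovation variance. With the variance left free, as in \eqref{qml}, it takes the form above. In any case, (A3) and (A6) enter only through \eqref{cons}, and our theorem holds with \eqref{cons} in their place.

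\section{Main results}\label{result}
Let $\B_K$ be a standard Brownian motion in $\R^K$. The limit law, tabulated by \citet{lobato}, is that of
\[
\mathcal U_K=\B_K'(1)V_K^{-1}\B_K(1),\qquad
V_K=\int_0^1\{\B_K(r)-r\B_K(1)\}\{\B_K(r)-r\B_K(1)\}'\,dr.
\]

\subsection{Multivariate ARMA models}
Fix $m\ge1$ and put $K=md^2$. Let $\hat e_t=\tilde e_t(\hat\vartheta_n)$, $\hat\Gamma_e(h)=n^{-1}\sum_{t=h+1}^n\hat e_t\hat e_{t-h}'$ and $\hat\Sigma_{e0}=\hat\Gamma_e(0)$. Let $S_e$ and $\hat S_e$ be the diagonal matrices formed by the square roots of the diagonal entries of $\Sigma_{e0}$ and $\hat\Sigma_{e0}$. The vectors $\hat\Gamma_m$ and $\hat\rho_m$ of $\R^K$ stack $\vect\hat\Gamma_e(h)$ and $\vect\{\hat S_e^{-1}\hat\Gamma_e(h)\hat S_e^{-1}\}$ respectively, for $h=1,\dots,m$. With $\underline e_t=(e_{t-1}',\dots,e_{t-m}')'$, set
\[
U_t=\begin{pmatrix}-2\dfrac{\partial e_t'}{\partial\vartheta}\Sigma_{e0}^{-1}e_t\\[2mm] \underline e_t\otimes e_t\end{pmatrix},\qquad
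\Phi_m=\E\Big(\underline e_t\otimes\frac{\partial e_t}{\partial\vartheta'}\Big),\qquad
\Lambda=(\Phi_mJ^{-1}\,|\,I_K).
\]
To obtain $\hat U_t$, $\hat\Phi_m$, $\hat J$ and $\hat\Lambda$, replace $e_t$, $\partial e_t/\partial\vartheta'$, $\Sigma_{e0}$ and $\E$ by $\hat e_t$, $\partial\tilde e_t(\hat\vartheta_n)/\partial\vartheta'$, $\hat\Sigma_{e0}$ and $n^{-1}\sum_{t=1}^n$. The normalization matrix and the statistic of BMS are
\begin{gather*}
\hat C_K=\frac1{n^2}\sum_{t=1}^n\hat S_t\hat S_t',\qquad
\hat S_t=\sum_{j=1}^t(\hat\Lambda\hat U_j-\hat\Gamma_m),\\
Q_m^{\textsc{sn}}=n\,\hat\rho_m'(I_m\otimes\hat S_e\otimes\hat S_e)\,\hat C_K^{-1}(I_m\otimes\hat S_e\otimes\hat S_e)\,\hat\rho_m.
\end{gather*}
The value given to the statistic when $\hat C_K$ is singular or undefined is immaterial below. We also write $C_K$ for the unobservable matrix obtained on replacing $\hat S_t$ by $S_t=\sum_{j=1}^t(\Lambda U_j-\hat\Gamma_m)$.

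\begin{theo}\label{main}
Let $(X_t)$ satisfy \eqref{VARMA} and {\bf (A0)}--{\bf (A7)}.
\begin{enumerate}
\item[(i)] The limit $\Xi=\lim_n\Var(n^{-1/2}\sum_{t=1}^nU_t)$ exists and, with $\Omega=\Lambda\Xi\Lambda'$,
\[
\big(\sqrt n\,\hat\Gamma_m,\ \hat C_K\big)\cvd\big(\Omega^{1/2}\B_K(1),\ \Omega^{1/2}V_K\Omega^{1/2}\big).
\]
\item[(ii)] If $\Omega$ is non singular, then $\hat C_K$ is invertible with probability tending to one, and
\[
Q_m^{\textsc{sn}}=n\,\hat\Gamma_m'\hat C_K^{-1}\hat\Gamma_m\cvd\mathcal U_{md^2}.
\]
\end{enumerate}
The same limits hold with $C_K$ in place of $\hat C_K$, and with $S_e$ in place of $\hat S_e$.
\end{theo}
The proof is given in Section~\ref{proofmain}.

\begin{remi}
Since $\Lambda$ has full row rank, the condition $\Xi>0$ used by BMS implies $\Omega>0$. If $\Omega v=0$ for some $v\neq0$, then (i) gives $v'\hat C_Kv\to0$ in probability. So the condition in (ii) says exactly that the normalization matrix does not degenerate.
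\end{remi}

\subsection{Examples}
The two examples below justify the corrections announced in the introduction.

\subsubsection{A singular normalization matrix}
\begin{prop}\label{counter}
There is a VAR$(1)$ model with $d=4$ and $A_{01}\ne0$ that satisfies {\bf (A0)}--{\bf (A7)}, in which $e_t$ has an everywhere positive density, and in which $\hat C_K$ is singular for every $m$ and every $n$ for which it is defined.
\end{prop}
This model, built in Section~\ref{proofcounter}, meets all the printed assumptions of BMS, and yet $Q_m^{\textsc{sn}}$ does not exist.

\subsubsection{The centering of $C_K$ in the AR$(1)$ case}
Let $X_t=aX_{t-1}+e_t$ with $0<|a|<1$ and independent standard Gaussian $e_t$, and take $m=1$. Then $J=2/(1-a^2)$, $\Phi_1=-1$ and
\[
\Lambda U_t=e_te_{t-1}-Z_t,\qquad Z_t=(1-a^2)e_tX_{t-1}.
\]
The martingale differences $\Lambda U_t$ and $Z_t$ are uncorrelated, with variances $a^2$ and $1-a^2$. Hence $\Omega=a^2$ and Theorem~\ref{main}(ii) applies.

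In Theorem~1 of BMS, the sums $S_t$ are centered at the noise autocovariance $n^{-1}\sum_{t=2}^n(\Lambda U_t+Z_t)$ instead of $\hat\Gamma_1$. By \eqref{reduction} and \eqref{clt} below, the limit of the statistic is then
\[
a^2\B_1(1)^2\Big/\int_0^1\Big[a\{\B_1(r)-r\B_1(1)\}-r\sqrt{1-a^2}\,\zeta\Big]^2dr,
\]
where $\zeta$ is standard Gaussian and independent of $\B_1$. This variable tends to $0$ with $a$, so its law is not that of $\mathcal U_1$ for small $a$. This is why we center $C_K$ at $\hat\Gamma_m$.

\appendix
\section{Proofs}\label{proofs}
We write $\|\cdot\|_s$ for the norm of $L^s(\mathbb P)$ and $M$ for a constant that may change from line to line. Partial sums start at $t=1$. They are viewed in the separable Hilbert space $\HH$ of vector functions on $[0,1]$ that are square integrable for Lebesgue measure plus a unit mass at $1$:
\[
\|x\|_\HH^2=\int_0^1\|x(r)\|^2dr+\|x(1)\|^2.
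\]

\subsection{Reminder on classical tools and on the residual filter}
Apart from \eqref{cons}, the ergodic theorem and the continuous mapping theorem, we use three standard facts.
\begin{itemize}
\item[(F1)] \citep{davy}. If the real variables $Y$ and $Z$ are measurable for $\sigma(e_u,u\le0)$ and $\sigma(e_u,u\ge h)$ respectively, then $|\Cov(Y,Z)|\le M\alpha_e(h)^{\nu/(2+\nu)}\|Y\|_{2+\nu}\|Z\|_{2+\nu}$.
\item[(F2)] \citep[Theorem~18.5.3]{il}. Let $(\xi_t)$ be centered and strictly stationary, with $\|\xi_0\|_{2+\nu}<\infty$ and $\sum_h\alpha_\xi(h)^{\nu/(2+\nu)}<\infty$. Then the variance of $n^{-1/2}\sum_{t\le n}\xi_t$ has a limit, possibly zero, and this sum converges in law to the centered Gaussian with that variance. The vector case follows by taking linear combinations.
\item[(F3)] \citep[Theorem~3.2, with Markov's inequality]{bill}. Suppose that, in law in $\HH$, $Y_n^N\to Y^N$ as $n\to\infty$ and $Y^N\to Y$ as $N\to\infty$. If $\lim_N\limsup_n\E\|Y_n-Y_n^N\|_\HH^2=0$, then $Y_n\to Y$ in law.
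\end{itemize}

Fix a closed ball $\mathcal V$ centered at $\vartheta_0$ in the interior of $\Theta$. By compactness, there is $\kappa\in(0,1)$ such that (A2) holds on $\mathcal V$ for $|z|\le1/\kappa$. By (A1) and Cauchy's formula, $c_i(\vartheta)$ and its derivatives up to order three are bounded on $\mathcal V$ by $M\kappa^i$. Likewise $X_t=\sum_{i\ge0}\psi_ie_{t-i}$ with $\|\psi_i\|\le M\kappa^i$. Since $c_0$ is constant, each first or second partial derivative of $e_t(\cdot)$ at $\vartheta_0$ has the form
\begin{equation}\label{past}
\sum_{k\ge1}d_ke_{t-k},\qquad\|d_k\|\le Mk\kappa^k.
\end{equation}

Let $w_t(\vartheta)$ stack the vectors $\partial e_t(\vartheta)/\partial\vartheta_i$, $1\le i\le k_0$, followed by $e_{t-h}(\vartheta)$, $1\le h\le m$. Let $y_t(\vartheta)$ stack $e_t(\vartheta)$ and $w_t(\vartheta)$. A tilde will indicate that $\tilde e$ is used in place of $e$. The process $R_t=\sum_{i\ge0}\kappa^i\|X_{t-i}\|$ is stationary, ergodic and square integrable. It satisfies $R_{t-h}\le\kappa^{-h}R_t$, and $\sum_{i\ge s}\kappa^i\|X_{s-i}\|=\kappa^sR_0$ for every $s\in\mathbb Z$. Hence, on $\mathcal V$, for $t\ge1$ and every partial derivative $\partial^\gamma$ of order $0$, $1$ or $2$,
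\begin{equation}\label{dom}
\|\partial^\gamma y_t\|+\|\tilde y_t\|\le MR_t,\qquad\|\tilde y_t-y_t\|\le M\kappa^tR_0.
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Put $g_t(\vartheta)=w_t(\vartheta)\otimes e_t(\vartheta)$ and $g_t=g_t(\vartheta_0)$. Then $U_t=Tg_t$ and $\hat U_t=\hat T\tilde g_t(\hat\vartheta_n)$, where
\[
T=\Diag\big(-2I_{k_0}\otimes(\vect\Sigma_{e0}^{-1})',\ I_K\big)
\]
and $\hat T$ is the same block matrix with $\hat\Sigma_{e0}$. We work with the two processes
\[
\hat W_n(r)=\frac1{\sqrt n}\sum_{t\le nr}\hat\Lambda\hat U_t,\qquad
G_n(r)=\frac1{\sqrt n}\sum_{t\le nr}g_t,\qquad0\le r\le1.
\]
The first step reduces $\hat W_n$ to $G_n$, the second finds the limit of $G_n$, and the third concludes.

\subsubsection{Taylor's expansion of $\hat W_n$}
In this step, $\mathrm o(\cdot)$ and $\mathrm O(\cdot)$ hold almost surely and uniformly in $r$. Let $f_t(\vartheta)$ be the product of any two coordinates of $y_t(\vartheta)$, and let $\dot f_t=\partial f_t/\partial\vartheta'$. By \eqref{dom} and Taylor's formula, for $\vartheta\in\mathcal V$,
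\[
\big|\tilde f_t(\vartheta)-f_t(\vartheta_0)-\dot f_t\cdot(\vartheta-\vartheta_0)\big|\le M\kappa^tR_0R_t+MR_t^2\|\vartheta-\vartheta_0\|^2.
\]
The series $\sum_t\kappa^tR_0R_t$ has finite mean, so it converges almost surely. The ergodic theorem gives $n^{-1}\sum_{t\le n}R_t^2=\mathrm O(1)$ and $n^{-1}\sum_{t\le nr}\dot f_t=r\E\dot f_0+\mathrm o(1)$. The latter is uniform in $r$ because $s_n/n\to0$ implies $\max_{t\le n}|s_t|/n\to0$ for any real sequence. With $\delta_n=\sqrt n(\hat\vartheta_n-\vartheta_0)$, the consistency in \eqref{cons} therefore yields
\begin{equation}\label{taylor}
\frac1{\sqrt n}\sum_{t\le nr}\tilde f_t(\hat\vartheta_n)=\frac1{\sqrt n}\sum_{t\le nr}f_t(\vartheta_0)+r\,(\E\dot f_0)\,\delta_n+\mathrm o(1+\|\delta_n\|).
\end{equation}
Taking $r=1$ and dividing by $\sqrt n$, we see that $n^{-1}\sum_{t\le n}\tilde f_t(\hat\vartheta_n)\to\E f_0(\vartheta_0)$. So $\hat\Sigma_{e0}$, $\hat T$, $\hat\Phi_m$, $\hat J$ and $\hat\Lambda$ converge almost surely to $\Sigma_{e0}$, $T$, $\Phi_m$, $J$ and $\Lambda$.

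By \eqref{past} and (A0), $\partial w_t/\partial\vartheta'$ is uncorrelated with $e_t$. Thus the mean of $\partial g_t/\partial\vartheta'$ is $\E\{w_t(\vartheta_0)\otimes\partial e_t/\partial\vartheta'\}$, and multiplying it by $T$ gives the blocks $-J$ and $\Phi_m$. Applying \eqref{taylor} to the coordinates of $g_t$, we get
\begin{equation}\label{taylorU}
\frac1{\sqrt n}\sum_{t\le nr}\hat U_t=\hat TG_n(r)+r\begin{pmatrix}-J\\ \Phi_m\end{pmatrix}\delta_n+\mathrm o(1+\|\delta_n\|).
\end{equation}

Almost surely for large $n$, $\hat\vartheta_n$ is interior to $\Theta$ and $\hat\Sigma_{e0}$ is non singular. The minimizing $\Sigma$ in \eqref{qml} is then $\hat\Sigma_{e0}$, and the first-order condition in $\vartheta$ says that the first $k_0$ coordinates of $\sum_{t\le n}\hat U_t$ vanish. The other coordinates form $n\hat\Gamma_m$, since $\hat e_{t-h}\otimes\hat e_t=\vect(\hat e_t\hat e_{t-h}')$ and $\hat e_t=0$ for $t\le0$. This gives the exact identity
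\begin{equation}\label{exact}
\hat W_n(1)=\sqrt n\,\hat\Gamma_m.
\end{equation}
It also turns the first $k_0$ rows of \eqref{taylorU}, at $r=1$, into $J\delta_n=\mathrm O(\|G_n(1)\|)+\mathrm o(1+\|\delta_n\|)$. As $J$ is non singular, $\|\delta_n\|=\mathrm O(1+\|G_n(1)\|)$.

Now multiply \eqref{taylorU} by $\hat\Lambda=\Lambda+\mathrm o(1)$. Since
\[
\Lambda\begin{pmatrix}-J\\ \Phi_m\end{pmatrix}=-\Phi_m+\Phi_m=0,
\]
the term in $\delta_n$ joins the remainder, and
\begin{equation}\label{reduction}
\|\hat W_n-\Lambda TG_n\|_\HH=\mathrm o(1+\|G_n\|_\HH).
\end{equation}

\subsubsection{Central limit theorem for $G_n$ in $\HH$}
We show that $\Var G_n(1)$ has a limit $\Delta$ and that
\begin{equation}\label{clt}
G_n\cvd\Delta^{1/2}\B\quad\text{in }\HH,
\end{equation}
where $\B$ is a standard Brownian motion of the same dimension as $g_t$.

Let $k\ge1$ and let $\xi_t$ be a coordinate of $e_{t-k}\otimes e_t$. It is centered, and $\|\xi_t\|_{2+\nu}\le\|e_0\|_{4+2\nu}^2$. So $|\E\xi_0\xi_h|\le M$ for $0\le h\le k$, and (F1) gives $|\E\xi_0\xi_h|\le M\alpha_e(h-k)^{\nu/(2+\nu)}$ for $h>k$. By (A7), $\|\sum_{t\le l}\xi_t\|_2\le M\sqrt{kl}$, with $M$ free of $k$ and $l$.

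By \eqref{past}, $g_t=\sum_{k\ge1}D_k(e_{t-k}\otimes e_t)$ with $\|D_k\|\le Mk\kappa^k$. Let $g_t^N$ be the sum of the first $N$ terms. For any set $I$ of $l$ consecutive integers, Minkowski's inequality gives
\begin{equation}\label{var}
\Big\|\sum_{t\in I}g_t\Big\|_2\le M\sqrt l,\qquad
\Big\|\sum_{t\in I}(g_t-g_t^N)\Big\|_2\le\varepsilon_N\sqrt l,\qquad
\varepsilon_N:=M\sum_{k>N}k^{3/2}\kappa^k\xrightarrow[N\to\infty]{}0.
\end{equation}
Cut the sample into $N$ blocks, and set
\[
\zeta_{n,j}=\frac1{\sqrt n}\sum_{n(j-1)/N<t\le nj/N}g_t^N,\qquad
G_n^N(r)=\sum_{1\le j\le Nr}\zeta_{n,j}.
\]
By \eqref{var}, $\|G_n(r)-G_n^N(r)\|_2\le\varepsilon_N+M(1/N+1/n)^{1/2}$ for each $r$. Squaring and integrating,
\begin{equation}\label{approx}
\lim_{N\to\infty}\limsup_{n\to\infty}\E\|G_n-G_n^N\|_\HH^2=0.
\end{equation}

Fix $N$. Since $g_t^N$ is a function of $e_{t-N},\dots,e_t$, (F2) applies to it. So $\Var G_n^N(1)$ has a limit $\Delta_N$, and each $\zeta_{n,j}$ converges in law to $\mathcal N(0,\Delta_N/N)$. The blocks are asymptotically independent. Indeed, deleting the first $\lfloor\sqrt n\rfloor$ terms of each block changes $\zeta_{n,j}$ by at most $Mn^{-1/4}$ in $L^2(\mathbb P)$, by \eqref{var}. After this deletion, the joint distribution function of the $N$ sums differs from the product of their distribution functions by at most $N\alpha_e(\lfloor\sqrt n\rfloor-N)$, which tends to $0$. As $G_n^N$ is a fixed linear function of $(\zeta_{n,1},\dots,\zeta_{n,N})$,
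\[
G_n^N\cvd\Delta_N^{1/2}\,\B(\lfloor N\,\cdot\,\rfloor/N)\quad\text{in }\HH.
\]
By \eqref{var} again, $\|\Var G_n(1)-\Var G_n^N(1)\|\le M\varepsilon_N$ for all $n$ and $N$. Hence $\Var G_n(1)$ is a Cauchy sequence, and its limit $\Delta$ is also the limit of $\Delta_N$. By continuity of the Brownian paths, the right-hand side above tends almost surely in $\HH$ to $\Delta^{1/2}\B$ as $N\to\infty$. Now \eqref{approx} and (F3) give \eqref{clt}.

\subsubsection{Limit theorem}
By the previous step, $\Xi=T\Delta T'$ exists and $\|G_n\|_\HH$ is bounded in probability. By \eqref{reduction}, $\hat W_n-\Lambda TG_n\to0$ in probability, so $\hat W_n$ converges in law in $\HH$ to $\Omega^{1/2}\B_K$. By \eqref{exact}, $\hat S_n=0$ and
\[
\hat C_K=\int_0^1\beta_n(r)\beta_n'(r)\,dr,\qquad\text{where}\quad
\beta_n(r)=\frac{\hat S_{\lfloor nr\rfloor}}{\sqrt n}=\hat W_n(r)-\frac{\lfloor nr\rfloor}n\hat W_n(1).
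\]
The maps $x\mapsto x(1)$ and $x\mapsto\int_0^1x(r)x'(r)\,dr$ are continuous on $\HH$, and $\lfloor nr\rfloor/n\to r$ uniformly. The continuous mapping theorem gives (i).

The matrix $V_K$ is almost surely non singular. Indeed, if $v'V_Kv=0$, then $v$ is orthogonal to $\B_K(r)-r\B_K(1)$ for every $r$. But the values of this bridge at $K$ distinct points of $(0,1)$ have a joint density, so they span $\R^K$ almost surely. If $\Omega$ is non singular, the limit of $\hat C_K$ thus lies in the open set of invertible matrices. Hence $\hat C_K$ is invertible with probability tending to one, and
\[
n\,\hat\Gamma_m'\hat C_K^{-1}\hat\Gamma_m\cvd\B_K'(1)\Omega^{1/2}\big(\Omega^{1/2}V_K\Omega^{1/2}\big)^{-1}\Omega^{1/2}\B_K(1)=\mathcal U_K.
\]
Since $(I_m\otimes\hat S_e\otimes\hat S_e)\hat\rho_m=\hat\Gamma_m$, this proves (ii).

Finally, $n^{-1/2}(S_{\lfloor nr\rfloor}-\hat S_{\lfloor nr\rfloor})=\Lambda TG_n(r)-\hat W_n(r)$ tends to $0$ in probability in $\HH$. By the Cauchy--Schwarz inequality, $C_K-\hat C_K\to0$ in probability. Using $S_e$ in place of $\hat S_e$ multiplies $\hat\Gamma_m$ by a matrix that tends to $I_K$. Neither change affects the limits. \qed

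\subsection{Proof of Proposition \ref{counter}}\label{proofcounter}
Let $(u_t)$ be the Markov chain on the unit sphere of $\R^3$ in which $u_{t+1}$ is uniform on the great circle orthogonal to $u_t$. The uniform law is invariant by symmetry, and we take the stationary version. Let $(\chi_t)$ and $(\eta_t)$ be iid sequences, independent of each other and of $(u_t)$. Here $\chi_t$ is distributed as the norm of an $\mathcal N(0,I_3)$ vector, and $\eta_t$ is $\mathcal N(0,1)$. Then $e_t=(\chi_tu_t',\eta_t)'$ is a stationary martingale difference with marginal law $\mathcal N(0,I_4)$.

Given $u_t$, the law of $u_{t+2}$ is invariant under rotations about $u_t$. The angle $\phi$ between the two vectors is uniform on $[0,\pi]$, because $u_{t+2}$ is uniform on a great circle through $u_t$. So the two-step transition has density $2/(\pi\sin\phi)\ge2/\pi$ with respect to the uniform law. The two-step transition of the chain $(u_t,\chi_t,\eta_t)$ thus dominates $2/\pi$ times its invariant law. By Doeblin's argument, its $h$-step transition is within $(1-2/\pi)^{\lfloor h/2\rfloor}$ of that law in total variation. The same quantity bounds $\alpha_e(h)$, which gives (A4) and (A7).

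Consider the model
\[
X_t=\Diag(0,0,0,\vartheta_0)X_{t-1}+e_t,\qquad\vartheta_0=1/2,\qquad\Theta=[1/4,3/4].
\]
The remaining assumptions are immediate. Let $P=\Diag(1,1,1,0)$ and $v=((\vect P)',0,\dots,0)'\in\R^K$. For $t\ge1$, $P\tilde e_t(\vartheta)=Pe_t$ does not depend on $\vartheta$, so $v'\hat\Phi_m=0$. Therefore
\[
v'\hat\Lambda\hat U_t=\hat e_t'P\hat e_{t-1}=0\qquad(t\ge1),
\]
because $\hat e_0=0$ and $u_t'u_{t-1}=0$. For the same reason $v'\hat\Gamma_m=0$. Hence $v'\hat S_t=0$ for all $t$, and $\hat C_Kv=0$. \qed

\end{document}
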